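\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\vfi}{\varphi}
\newcommand{\ut}{\underline{t}}
\newcommand{\ov}{\overline}
\newcommand{\SB}{\mathcal{B}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{A Short Proof of Stochastic Stability\\ with Infinitely Many Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a map of a compact manifold with finitely or infinitely many
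stochastically stable attractors, whose basins together have full volume.
Ara\'ujo proved that, under a physical random perturbation, the mean sojourn
time is a convex combination of finitely many physical measures, and that as
the noise vanishes it tends to the combination of the measures on the
attractors weighted by the volumes of their basins. We give a short,
self-contained proof. Its main step shows, by Baire's theorem and a maximum
principle, that the bounded harmonic functions of the random system are
continuous. Neither derivatives nor invertibility are used.
\end{abstract}

\section{Introduction}
\label{intro}

Let $f$ be a diffeomorphism of a compact manifold $M$ with attractors
$\La_1,\La_2,\ldots$, possibly infinitely many, as in the examples of
Newhouse~\cite{N}. Suppose that a small random error is made at every
iteration. How are the resulting orbits distributed, and what becomes of their
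distribution as the errors get smaller?

Near a hyperbolic attractor the answer is given by the work of Kifer~\cite{Ki}
and Young~\cite{Y}. Ara\'ujo~\cite{Ar01} gave a global answer, assuming that
each $\La_i$ carries a stochastically stable measure $\mu_i$ and that the
basins $W^s(\La_i)$ cover almost all of $M$ for the normalized volume $m$. At
each noise level there are finitely many physical measures, and the mean
sojourn time tends to $\sum_i m(W^s(\La_i))\,\mu_i$ when the level tends to
zero.

Most of the difficulty lies at a fixed noise level. In~\cite{Ar01} this part is
quoted from~\cite[Sections 3--9]{Ar00}, where one constructs minimal invariant
domains, proves that they are randomly transitive, proves that the absolutely
continuous stationary measures on them are ergodic, and decomposes the other
stationary measures. Brin and Kifer~\cite{BK} had obtained finiteness earlier
for chains with continuous transition densities. The more recent approach of
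Barrientos, Nakamura, Nakano and Toyokawa~\cite{BNNT} passes through
$L^1$-continuity of the transition densities, eventual compactness of the
transfer operator and the theory of constrictive Markov operators. It addresses
more general noise and finer statistical properties than we do.

Here we prove the whole of Ara\'ujo's theorem (Theorem~\ref{thmA}), including
the part at fixed noise, without any of these constructions. We study the
probability $\al_\eta(x)$ that the random orbit of $x$ is distributed according
to a given measure $\eta$. As a function of $x$ it is bounded and harmonic, and
\emph{every bounded harmonic function is continuous} (Lemma~\ref{continuous}).
Indeed, absolute continuity of the noise makes such a function a pointwise
limit of continuous ones, so it has a point of continuity in every ball. On the
other hand, the set where its oscillation is largest is invariant, and so
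contains a ball. Once the $\al_\eta$ are known to be continuous, the maximum
principle shows that only finitely many are nonzero and that their sum is $1$.
The zero-noise limit then follows by dominated convergence, in the same way for
finitely and for infinitely many attractors. We also recover the second theorem
of~\cite{Ar01} (Theorem~\ref{thmB}).

The step we believe to be new is the proof of Lemma~\ref{continuous}. Counting
disjoint balls to get finiteness, and using a dense orbit to get uniqueness
near an attractor, are ideas of~\cite{Ar00,Ar01}. Relating continuous harmonic
functions to invariant sets through a maximum principle is classical for Markov
operators, and familiar for strong Feller chains; see Sine~\cite{Si}, and
Malicet~\cite{Ma} for harmonic partitions of unity in random dynamics.
Lemma~\ref{generic} is a standard fact about all continuous random maps, due in
essence to Krylov--Bogolyubov and Kakutani~\cite{Ka} (see also~\cite{Mo}); we
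include its proof. Apart from basic measure theory, we quote only Birkhoff's
ergodic theorem, the martingale convergence theorem and Baire's theorem on
pointwise limits.

Section~\ref{statement} contains the definitions and statements.
Section~\ref{orbits} deals with a fixed noise level and with the neighborhood
of one attractor, and Section~\ref{stable} completes the proofs.

\section{Statement of the results}
\label{statement}

\subsection{Physical random perturbations}

Let $M$ be a compact boundaryless Riemannian manifold with normalized volume
$m$, and write $B(x,r)$ for its open balls. Measures on $M$ are Borel
probability measures, their convergence is weak$^*$ convergence, and $\eta\vfi$
stands for $\int\vfi\,d\eta$.

Let $F:M\times\{t\in\mathbb{R}^p:\|t\|<1\}\to M$ be continuous and put
$f_t=F(\cdot,t)$. For $0<\ep<1$ let $\nu_\ep$ be normalized Lebesgue measure on
the ball $T_\ep=\{\|t\|\le\ep\}$, and give $\De_\ep=T_\ep^{\mathbb{N}}$ the
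product measure $\nu_\ep^\infty$. The random orbit of $x$ under
$\ut=(t_1,t_2,\ldots)\in\De_\ep$ is
$$
f^0(x,\ut)=x,\qquad f^j(x,\ut)=f_{t_j}\circ\cdots\circ f_{t_1}(x).
$$
Following~\cite{Ar01}, we call $F$ a \emph{physical random perturbation} of $f$
if for each noise level $\ep$ in some interval $]0,\ep_0[$ there are an integer
$K=K(\ep)\ge1$ and $\xi=\xi(\ep)>0$ such that
\begin{enumerate}
\item[I)] $f_0=f$;
\item[II)] $f^j(x,\De_\ep)\supset B(f^j(x),\xi)$ for all $x\in M$ and $j\ge K$;
\item[III)] the image of $\nu_\ep^\infty$ under $f^j(x,\cdot)$ is absolutely
continuous with respect to $m$ for all $x\in M$ and $j\ge K$.
\end{enumerate}
We fix such an $F$, and all noise levels are taken in $]0,\ep_0[$.

\begin{remark}
In~\cite{Ar01} the map $F$ is $C^1$ and each $f_t$ is a diffeomorphism, and an
extension to continuous maps with $(f_t)_*m\ll m$ is indicated. We need only
the continuity of $F$.
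\end{remark}

By uniform continuity, if $Q$ is compact, $V$ is open and $k\ge0$, then
\begin{equation}\label{small}
f^k(Q)\subset V\quad\Longrightarrow\quad
f^k(Q,\De_\ep)\subset V\ \text{ for all small }\ep.
\end{equation}

Let $E_n(x,\ut)=\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x,\ut)}$. Given a noise
level $\ep$ and a measure $\eta$, set
$$
\al_\eta(x)=\nu_\ep^\infty\{\ut: E_n(x,\ut)\to\eta\},
\qquad
\SB(\eta)=\{x\in M:\al_\eta(x)=1\}.
$$
The set $\SB(\eta)$ is the \emph{basin} of $\eta$, and $\eta$ is
\emph{physical} if $m(\SB(\eta))>0$. Distinct measures have disjoint basins.

\subsection{Stochastically stable attractors}

\begin{definition}
A compact set $\La=f(\La)$ is an \emph{attractor} if it is the closure of
$\{f^k(z):k\ge1\}$ for some $z\in\La$, and if it has an open neighborhood $U$,
called a \emph{trapping region}, with $f(\ov U)\subset U$ and
$\La=\bigcap_{k\ge1}f^k(\ov U)$. Its \emph{basin of attraction} is
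$W^s(\La)=\{x:\dist(f^k(x),\La)\to0\}$.
\end{definition}

The compact sets $f^k(\ov U)$ decrease to $\La$, so they eventually lie in any
given neighborhood of $\La$. Hence $\ov U\subset W^s(\La)$, and
$W^s(\La)=\bigcup_{k\ge0}f^{-k}(U)$ is open. Stochastic stability is defined by
means of the next proposition, which is proved in Subsection~\ref{localizing}.

\begin{proposition}\label{local}
Let $\La$ be an attractor with trapping region $U$. For all small $\ep$ we have
$f_t(\ov U)\subset U$ for every $t\in T_\ep$, and there is exactly one measure
$\mu_\La^\ep$ whose basin contains $U$. It satisfies
$\La\subset\supp\mu_\La^\ep\subset U$, and $\supp\mu_\La^\ep\to\La$ in the
Hausdorff distance as $\ep\to0$.
\end{proposition}

\begin{definition}
Let $\mu$ be an $f$-invariant measure whose support is an attractor $\La$. The
pair $(\La,\mu)$ is \emph{stochastically stable} if $\mu_\La^\ep\to\mu$ as
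$\ep\to0$.
\end{definition}

\subsection{Infinitely many attractors}

Put $\mu_n^\ep(x)=\int E_n(x,\ut)\,d\nu_\ep^\infty(\ut)$. The \emph{mean
sojourn times} of the point $x$ and of the system are
$$
\mu^\ep(x)=\lim_{n\to\infty}\mu_n^\ep(x)
\qquad\text{and}\qquad
\mu^\ep=\lim_{n\to\infty}\int\mu_n^\ep(x)\,dm(x),
$$
when these limits exist. We abbreviate $\mu_{\La_i}^\ep$ to $\mu_i^\ep$.

\begin{maintheorem}[Ara\'ujo~\cite{Ar01}]\label{thmA}
Let $F$ be a physical random perturbation of $f$ and let $\{\La_i\}_{i=1}^N$,
$N\in\mathbb{N}\cup\{\infty\}$, be pairwise disjoint attractors such that
\begin{enumerate}
\item[A.] $m\big(\bigcup_i W^s(\La_i)\big)=1$;
\item[B.] each $\La_i$ carries a measure $\mu_i$ for which $(\La_i,\mu_i)$ is
stochastically stable.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item For each $i$ and each $x\in W^s(\La_i)$, and so for $m$-almost every
point, there is $\ep_x>0$ such that $\mu^\ep(x)$ exists and equals $\mu_i^\ep$
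for $0<\ep<\ep_x$. Moreover $\mu^\ep(x)\to\mu_i$ as $\ep\to0$.
\item At every noise level $\ep$ there are only finitely many physical measures
$\eta_1^\ep,\ldots,\eta_l^\ep$, $l=l(\ep)$. The mean sojourn time $\mu^\ep$
exists and is a convex combination
$\be_1^\ep\eta_1^\ep+\cdots+\be_l^\ep\eta_l^\ep$ of them, and
$$
\lim_{\ep\to0}\mu^\ep=\sum_{i=1}^N m(W^s(\La_i))\,\mu_i .
$$
\end{enumerate}
\end{maintheorem}

For finitely many attractors, a topological hypothesis in place of Condition A
gives a conclusion at every point.

\begin{maintheorem}[Ara\'ujo~\cite{Ar01}]\label{thmB}
Let $F$ be a physical random perturbation of $f$ and let
$(\La_1,\mu_1),\ldots,(\La_N,\mu_N)$, $1\le N<\infty$, be stochastically stable
attractors such that
\begin{enumerate}
\item[C.] for each nonempty open $V\ne M$ with $f(\ov V)\subset V$, some
$\La_i$ lies in $\bigcap_{k\ge0}f^k(V)$.
\end{enumerate}
Then, for every $x\in M$, the measure $\mu^\ep(x)$ tends to the convex hull of
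$\mu_1,\ldots,\mu_N$ as $\ep\to0$; that is, all its accumulation points lie in
this hull.
\end{maintheorem}

\section{Behavior of the random orbits}
\label{orbits}

Until Subsection~\ref{localizing} the level $\ep$ is fixed, and we drop it from
$T_\ep$, $\De_\ep$ and $\nu_\ep$. We call a set $C\subset M$ \emph{invariant}
if it is \emph{nonempty and compact} and $f_t(C)\subset C$ for all $t\in T$. By
Condition II,
\begin{equation}\label{ball}
B(f^j(x),\xi)\subset C\qquad\text{whenever $C$ is invariant, $x\in C$ and
$j\ge K$.}
\end{equation}

\begin{theorem}\label{fixed}
There are finitely many physical measures $\eta_1,\ldots,\eta_l$. Their basins
are invariant and the functions $\al_k=\al_{\eta_k}$ are continuous. For every
invariant set $C$,
\begin{equation}\label{partition}
\sum_{k\,:\,\SB(\eta_k)\cap C\ne\emptyset}\al_k=1\quad\text{on }C.
\end{equation}
In particular $\al_1+\cdots+\al_l=1$ on $M$. The mean sojourn times exist, and
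\begin{equation}\label{sojourn}
\mu^\ep(x)=\sum_{k=1}^l\al_k(x)\,\eta_k\quad\text{for all }x\in M,
\qquad
\mu^\ep=\int\mu^\ep(x)\,dm(x).
\end{equation}
\end{theorem}

\subsection{Harmonic functions and physical measures}

For a bounded Borel function $u$ on $M$ let $Pu(x)=\int u(f_t(x))\,d\nu(t)$, so
that $P^ju(x)=\int u(f^j(x,\ut))\,d\nu^\infty(\ut)$. The operator $P$ preserves
continuity. We say that $u$ is \emph{harmonic} if $Pu=u$ at every point.

\begin{lemma}[Maximum principle]\label{maximum}
Let $C$ be invariant and let $u$ be a bounded upper semicontinuous function
with $u\le Pu$. Then $\{x\in C:u(x)=\max_Cu\}$ is invariant.
\end{lemma}

\begin{proof}
This set is nonempty and compact by semicontinuity. If $x$ belongs to it, then
$u(f_t(x))\le u(x)$ for all $t\in T$, while $Pu(x)\ge u(x)$. So the set
$\{t\in T:u(f_t(x))<u(x)\}$ has measure zero. It is open in the ball $T$, and
therefore empty.
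\end{proof}

For the main lemma we recall Baire's theorem~\cite[Section 24.B]{Ke}: \emph{if
a real function on a compact metric space is the pointwise limit of a sequence
of continuous functions, then its points of continuity are dense.}

\begin{lemma}\label{continuous}
Every bounded Borel harmonic function $h$ is continuous.
\end{lemma}

\begin{proof}
Choose uniformly bounded continuous functions $\vfi_n$ converging to $h$
$m$-almost everywhere. By Condition III and dominated convergence,
$$
P^K\vfi_n(x)\to P^Kh(x)=h(x)\qquad\text{for \emph{every} }x\in M.
$$
By Baire's theorem, $h$ has a point of continuity in every ball.

The oscillation $\omega(x)=\inf_{r>0}\diam h(B(x,r))$ is bounded, nonnegative
and upper semicontinuous, and it vanishes exactly where $h$ is continuous.
Given $x$, take $x_n\to x$ and $y_n\to x$ with $h(x_n)-h(y_n)\to\omega(x)$.
Since each $f_t$ is continuous, Fatou's lemma gives
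$$
\omega(x)=\lim_{n\to\infty}\int\big[h(f_t(x_n))-h(f_t(y_n))\big]\,d\nu(t)
\le\int\omega(f_t(x))\,d\nu(t)=P\omega(x).
$$
By Lemma~\ref{maximum} the set where $\omega$ attains its maximum on $M$ is
invariant. By~\eqref{ball} it contains a ball, and hence a point where
$\omega=0$. Thus $\omega\equiv0$.
\end{proof}

We also need some standard facts, which do not depend on Conditions I--III. Let
$S(x,\ut)=(f_{t_1}(x),(t_2,t_3,\ldots))$. A measure $\la$ is \emph{stationary}
if $F_*(\la\times\nu)=\la$, that is, if $\la(P\vfi)=\la\vfi$ for all continuous
$\vfi$. In that case $S$ preserves $\la\times\nu^\infty$. Also $\supp\la$ is
invariant, because the continuous map $F$ sends
$\supp(\la\times\nu)=\supp\la\times T$ into $\supp\la$. Every accumulation
point of $(\mu_n^\ep(x))_{n\ge1}$ is stationary, since
$\mu_n^\ep(x)(P\vfi-\vfi)=(P^n\vfi(x)-\vfi(x))/n\to0$.

\begin{lemma}\label{generic}
Every invariant set $C$ meets the basin of some measure.
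\end{lemma}

\begin{proof}
Take $z\in C$ and an accumulation point $\la$ of $(\mu_n^\ep(z))_{n\ge1}$. It
is stationary and $\la(C)=1$. For continuous $\vfi$ put
$$
g(x,\ut)=\limsup_{n\to\infty}E_n(x,\ut)\vfi,\qquad
\bar g(x)=\int g(x,\ut)\,d\nu^\infty(\ut),
$$
and regard both as functions on $M\times\De$. By Birkhoff's theorem the upper
limit is a limit $\la\times\nu^\infty$-almost everywhere. Since $g=g\circ S^k$,
the conditional expectation of $g$ given $(x,t_1,\ldots,t_k)$ is
$\bar g\circ S^k$. By martingale convergence in $L^1(\la\times\nu^\infty)$,
$$
\|g-\bar g\|_1=\|(g-\bar g)\circ S^k\|_1=\|g-\bar g\circ S^k\|_1\to0,
$$
so $g=\bar g$ almost everywhere. Now let $\vfi$ range over a countable dense
subset of $C^0(M)$. By Fubini's theorem there is $x\in C$ such that, for all
$\ut$ in a set of full measure and all these $\vfi$, the sequence
$E_n(x,\ut)\vfi$ has a limit independent of $\ut$. By weak$^*$ compactness,
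$E_n(x,\ut)$ converges for these $\ut$ to one and the same measure $\eta$. Thus
$x\in\SB(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixed}]
For any measure $\eta$ the set $G=\{(x,\ut):E_n(x,\ut)\to\eta\}$ is Borel, and
$S^{-1}G=G$ because the first point of an orbit does not affect its time
averages. By Fubini's theorem $\al_\eta$ is Borel and harmonic, so it is
continuous by Lemma~\ref{continuous}.

If $\SB(\eta)$ is nonempty, it is the set where $\al_\eta$ attains its maximum.
It is then invariant by Lemma~\ref{maximum}, and contains a ball of radius
$\xi$ by~\eqref{ball}. So the physical measures are exactly those with nonempty
basin. There are finitely many of them, since basins are disjoint and the
compact space $M$ cannot contain infinitely many disjoint balls of radius
$\xi$.

Let $h$ be the sum in~\eqref{partition}. It is continuous and harmonic, and
$h\le1$ because its terms are probabilities of disjoint events. By
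Lemma~\ref{maximum}, applied to $-h$, the set $\{x\in C:h(x)=\min_Ch\}$ is
invariant. By Lemma~\ref{generic} it contains a point $x$ of some
$\SB(\eta_k)$. This $k$ occurs in the sum, so $\min_Ch\ge\al_k(x)=1$, which
proves~\eqref{partition}.

Taking $C=M$, we see that for every $x$ the measures $E_n(x,\ut)$ converge
almost surely, the limit being $\eta_k$ with probability $\al_k(x)$. Dominated
convergence, first in $\ut$ and then in $x$, gives~\eqref{sojourn}.
\end{proof}

\subsection{Physical measures near an attractor}
\label{localizing}

\begin{proof}[Proof of Proposition~\ref{local}]
By~\eqref{small}, for small $\ep$ we have $f_t(\ov U)\subset U$ for all
$t\in T_\ep$, so $\ov U$ is invariant. Fix such an $\ep$.

We claim that \emph{every invariant set $C$ that meets $\ov U$ contains $\La$}.
Take $x\in C\cap\ov U$ and $j\ge K$ with $\dist(f^j(x),\La)<\xi$. The open ball
$B(f^j(x),\xi)$ lies in $C$ by~\eqref{ball} and meets $\La$, so it contains a
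point $f^k(z)$ of the dense orbit. The closure of the forward orbit of this
point lies in $C$ and contains $f^k(\La)=\La$, as claimed.

The basins $\SB(\eta_k)$ are invariant and disjoint, so by the claim at most
one of them meets $\ov U$. By~\eqref{partition} with $C=\ov U$, exactly one
does, and it contains $\ov U$. Let $\mu_\La^\ep$ be the corresponding measure.

It remains to locate its support. For $x\in U$ we have
$\mu_\La^\ep=\mu^\ep(x)$, so this measure is stationary and its support is
invariant. From time $k$ on, all random orbits of $x$ stay in the compact set
$f^k(\ov U,\De_\ep)$, so
$$
\supp\mu_\La^\ep\subset f^k(\ov U,\De_\ep)\subset U\qquad\text{for all }k\ge1.
$$
The claim now gives $\La\subset\supp\mu_\La^\ep$. Finally, given an open set
$V\supset\La$, choose $k\ge1$ with $f^k(\ov U)\subset V$. By~\eqref{small} the
support lies in $V$ for all small $\ep$, which is the Hausdorff convergence.
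\end{proof}

\section{Stochastic stability}
\label{stable}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $x\in W^s(\La_i)$, let $U$ be a trapping region for $\La_i$, and choose $k$
with $f^k(x)\in U$. By~\eqref{small} and Proposition~\ref{local}, for all small
$\ep$ we have $f^k(x,\De_\ep)\subset U\subset\SB(\mu_i^\ep)$. The harmonic
function $\al=\al_{\mu_i^\ep}$ therefore satisfies $\al(x)=P^k\al(x)=1$. Hence
$\mu^\ep(x)=\mu_i^\ep$, which tends to $\mu_i$ by Condition B. This is item 1.

Theorem~\ref{fixed} gives the finiteness, the existence of $\mu^\ep$ and the
convex combination in item 2, with $\be_k^\ep=\int\al_k\,dm$. For the limit,
note that the open sets $W^s(\La_i)$ are pairwise disjoint, because the compact
sets $\La_i$ are. Let $\vfi$ be continuous. The functions
$x\mapsto\mu^\ep(x)\vfi$ are bounded by $\sup|\vfi|$, and by item 1 they tend
to $\mu_i\vfi$ at each point of $W^s(\La_i)$. By~\eqref{sojourn}, Condition A
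and dominated convergence along any sequence $\ep\to0$,
\[
\mu^\ep\vfi=\int\mu^\ep(x)\vfi\,dm(x)\longrightarrow
\sum_{i=1}^Nm(W^s(\La_i))\,\mu_i\vfi.\qedhere
\]
\end{proof}

\subsection{Convergence to the convex hull}

As in~\cite{Ar01}, Theorem~\ref{thmB} is obtained by attaching to each physical
measure an open set to which Condition C applies. We write this set down by the
usual construction of a Lyapunov function.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\ep$ be so small that $\mu_1^\ep,\ldots,\mu_N^\ep$ are defined. It
suffices to show that the basin $C$ of each physical measure $\eta$ contains
some $\La_i$. For then $C$ meets $\SB(\mu_i^\ep)$, so $\eta=\mu_i^\ep$.
By~\eqref{sojourn}, each $\mu^\ep(x)$ is then a convex combination of
$\mu_1^\ep,\ldots,\mu_N^\ep$, and these measures tend to $\mu_1,\ldots,\mu_N$.

We may assume that $C\ne M$. Define
$$
\rho(x)=\dist(x,f^K(C)),\qquad L=\sum_{j=0}^{K-1}2^j\rho\circ f^j,\qquad
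V=\{L<\xi/2\}.
$$
The open set $V$ is nonempty, since $f$ maps $f^K(C)$ into itself and so $L=0$
there. As $\rho\le L$, we have $\ov V\subset\{\rho<\xi\}\subset C$
by~\eqref{ball}. For $x\in C$ we have $\rho(f^K(x))=0$, and so
$2L(f(x))=L(x)-\rho(x)\le L(x)$. Hence
$f(\ov V)\subset\{L\le\xi/4\}\subset V$, and Condition C gives
$\La_i\subset V\subset C$ for some $i$.
\end{proof}

\end{document}
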